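\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Algebraic critical relaxation from rare spin sectors in the open Dicke model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late-time relaxation of the open Dicke model after a quench to the
superradiant threshold, at large but finite atom number $N$ and without truncating the
master equation. The length of the collective spin is conserved. For thermal atoms, or for
a Poissonian atom number, its fluctuations are as wide as the critical region. We prove
that they make the relaxation algebraic: at threshold the field correlation decays as
$(t\sqrt{\ln t})^{-\theta}$, with an explicit amplitude and an exponent $\theta$ that
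varies continuously with the loss rate and the preparation. The law holds with vanishing
relative error for $\sqrt N\ll t\le\exp(N^\mu)$, for any $\mu<1/6$, and shows no ageing.
It is carried by rare sectors in which the field changes sign at a Kramers rate, which we
derive from the Lindblad equation. In the same time window the photon number relaxes
exponentially, which excludes there the $1/t$ law predicted by self-consistent
Hartree-Fock theory.
\end{abstract}

\maketitle

At a continuous transition an infinite system relaxes algebraically \cite{HH}, and a quench
to the critical point is usually followed by ageing \cite{CG}. In a finite system both
effects are expected to end at a time fixed by its size. The open Dicke model, in which $N$
atoms share one lossy cavity mode \cite{Dimer}, is a natural place to test this expectation,
since both its critical fluctuations and its quench dynamics have been observed
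\cite{Brennecke,Klinder}.

Lang and Piazza \cite{LP} argued that the expectation fails. In a self-consistent
Hartree-Fock (SCHF) treatment of fully polarized atoms they found a coupling at which the
mode occupation of the finite system relaxes as $1/t$ indefinitely, without ageing.
Finite-size scaling points the other way. Dalla Torre \emph{et al.}\ \cite{DT} described the
soft mode as a classical nonlinear oscillator at an effective temperature. Li and Wang
\cite{LW} recently combined this field theory with numerics, and obtained a critical region
of width $N^{-1/2}$ and a relaxation time of order $N^{1/2}$. Related work treats the
dissipative Ising model \cite{PM} and, by semiclassical and instanton methods, switching
between metastable states \cite{Dykman,Carde,PCE}. It is also known that the sectors of a
conserved quantity can have different thresholds \cite{Halati,Tong}.

In this work we prove that algebraic relaxation without ageing does occur at finite $N$,
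far beyond the time $N^{1/2}$, and we compute its exponent and amplitude. It appears in the
cavity field, and its origin is the statistics of the conserved spin length. The mechanism
is that of a Griffiths phase \cite{Griffiths,Vojta} or a trap model \cite{Bouchaud}:
exponentially rare configurations live exponentially long. Here the role of disorder is
played by a conserved quantity, as in disorder-free localization \cite{Smith}. We know of no
earlier derivation of this tail in the Dicke model. The same proof decides the question
raised in Ref.~\cite{LP} for the occupation, up to stretched-exponential times.

\section{The model}

We consider
\begin{equation}
H=\omega_0a^\dagger a+\omega_zS_z+\frac{2g}{\sqrt N}S_x(a+a^\dagger),\qquad
\partial_t\rho=\mathcal L\rho=-i[H,\rho]+\kappa\bigl(2a\rho a^\dagger-\{a^\dagger a,\rho\}\bigr),
\end{equation}
with fixed $\omega_0,\omega_z,\kappa>0$. Operators are called even or odd according to the
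parity $(a,S_x,S_y)\to-(a,S_x,S_y)$. The spin length $j$ is conserved. Sector $j$ has the
effective coupling $g_j=g\sqrt{2j/N}$ and is critical at $g_j=g_{c,0}$, where \cite{Dimer,DT}
\begin{equation}
g_{c,0}^2=\omega_zT_{\rm eff},\qquad T_{\rm eff}=\frac{\Omega^2}{4\omega_0},\qquad
\Omega^2=\omega_0^2+\kappa^2 .
\end{equation}

Before the quench the cavity is empty. Sector $j$ has probability $p_j$, and within it the
spin state is proportional to $e^{-\omega_zS_z/T_0}$, with fixed $T_0\ge0$. We assume that
$j$ is asymptotically Gaussian, with mean $J$ of order $N$ and variance $\nu J$, where
$\nu>0$ is fixed:
\begin{equation}\label{eq:pj}
p_j=\frac{(1+o(1))\,d}{\sqrt{2\pi\nu J}}\,e^{-(j-J)^2/2\nu J}\quad(|j-J|\le N^{3/5}),\qquad
\sum_{|j-J|>N^{3/5}}(1+j^2)p_j\le e^{-cN^{1/5}} .
\end{equation}
Here $d\in\{1/2,1\}$ is the spacing of the allowed $j$. Two common preparations satisfy
\eqref{eq:pj}, as shown in Appendix~\ref{app:average}.
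\begin{itemize}
\item Exactly $N$ independent atoms at temperature $T_0>0$ have
$J=\frac N2\tanh(\omega_z/2T_0)$ and $\nu=1/\sinh(\omega_z/T_0)$.
\item A Poissonian number of ground-state atoms, with mean $N$ and fixed coupling per atom,
has $J=N/2$ and $\nu=1/2$.
\end{itemize}

With $\mathcal S=\sqrt{2J\omega_z/T_{\rm eff}}$, the critical scales of time, photon number,
field and spin displacement are
\begin{equation}\label{eq:scales}
t_N=\frac{2\kappa\mathcal S}{\Omega^2},\qquad n_N=\frac{\mathcal ST_{\rm eff}}{2\omega_0},\qquad
\alpha_N=-\frac{\omega_0+i\kappa}{\Omega}\sqrt{n_N},\qquad
L=\sqrt{\frac{\mathcal ST_{\rm eff}}{\omega_z}} .
\end{equation}
Thus $t_N,n_N\sim N^{1/2}$ and $L\sim N^{1/4}$. We write $s=t/t_N$ and measure the distance
of sector $j$ from threshold by
\begin{equation}
r_j=\mathcal S\Delta_j,\qquad \Delta_j=g_j^2/g_{c,0}^2-1 .
\end{equation}
The quench is to a coupling for which $r_0:=\mathcal S\Delta_J$ is independent of $N$. We
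also allow a symmetry-breaking seed of fixed size $x_0$: the initial cavity state is
displaced by $\alpha_Nx_0$ and the spin is tilted towards the $x$ axis by the angle
$Lx_0/\sqrt J$. The observables are $\langle a(t)\rangle$,
$n(t)=\langle a^\dagger a(t)\rangle$ and
\begin{equation}
\mathcal C(t;t_w)=\langle a^\dagger(t_w+t)a(t_w)\rangle
=\Tr\bigl[a^\dagger e^{t\mathcal L}\bigl(a\rho(t_w)\bigr)\bigr].
\end{equation}
A subscript $j$ denotes their values in one sector.

\section{Approach}

The field theory of Refs.~\cite{DT,LW} describes the scaled soft mode $X$ of one sector by
\begin{equation}\label{eq:sde}
dX=-V'(X)\,ds+\sqrt2\,dB_s,\qquad V(x)=\frac{x^4}{4}-\frac{rx^2}{2},
\end{equation}
with $B_s$ a Brownian motion. For large $r$ the odd mode of \eqref{eq:sde} decays at the
Kramers rate \cite{Kramers}
\begin{equation}\label{eq:kramers}
\gamma(r)=\frac{\sqrt2}{\pi}\,r\,e^{-r^2/4}.
\end{equation}
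Neither formula is new. However, a scaling limit at fixed $r$ and $s$ is not enough for our
purpose. We need \eqref{eq:kramers} for the quantum system when $r$ grows as a power of $N$.
Moreover, the signal eventually becomes smaller than every power of $1/N$, so the errors have
to decay together with it.

We use the exact equation for the Husimi function, as Altland and Haake did for the closed
model \cite{AH}. Its diffusion matrix is indefinite, so it does not define a stochastic
process. Pointwise inequalities between phase-space functions nevertheless imply operator
inequalities. This allows us to confine the state and to bound the switching rate from both
sides (Appendices \ref{app:phase}--\ref{app:soft}). We then show that photon loss turns every
bounded observable into a function of $X$ (Appendix~\ref{app:memory}). The resulting
contraction in trace norm can be iterated, and makes the errors decay
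(Appendix~\ref{app:sector}).

\section{Results}

Fix $0<\mu<\mu'<1/6$ and put
\begin{equation}
t_{\max}=\exp(N^\mu),\qquad M=N^{\mu'} .
\end{equation}
Throughout, $N$ is large, $t_N\le t\le t'\le t_{\max}$ and $t_N\le t_w\le t_{\max}$. The
positive constants $C,c$ depend only on the fixed parameters.

\subsection{Single sectors at finite $N$}

\begin{proposition}\label{prop}
Let $r=r_j$ satisfy $|r|\le\sqrt M$. Put $\varrho^2=1+\max(r,0)$ and
$\gamma_*=\gamma(\max(r,2))$. Then
\begin{align}
|\mathcal C_j(t;t_w)|&\le Cn_N\varrho^2e^{-c\gamma_*s}+e^{-cM},&
|\langle a(t)\rangle_j|&\le C\sqrt{n_N}\,\varrho\,e^{-c\gamma_*s}+e^{-cM},\label{eq:odd}\\
|n_j(t')-n_j(t)|&\le Cn_N\varrho^2e^{-cs}+e^{-cM}.\label{eq:even}
\end{align}
As $N\to\infty$ and $r\to\infty$, uniformly in the times,
\begin{equation}\label{eq:sharp}
\mathcal C_j(t;t_w)=n_Nr\bigl[e^{-\gamma(r)s}+o(1)\bigr],\qquad
\langle a(t)\rangle_j=\sgn(x_0)\,\alpha_N\sqrt r\,\bigl[e^{-\gamma(r)s}+o(1)\bigr],
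\end{equation}
where the second formula assumes $x_0\ne0$.
\end{proposition}

Equation \eqref{eq:sharp} establishes the Kramers rate, with its prefactor, for the full
master equation. The proposition does not use \eqref{eq:pj}, so it also covers a spin of
fixed length $j=J=N/2$.

\subsection{Criticality and scaling laws}

By \eqref{eq:pj}, $r_j$ is asymptotically Gaussian with mean $r_0$ and variance $2/\theta$,
where
\begin{equation}\label{eq:theta}
\theta=\frac{T_{\rm eff}}{\nu\omega_z}=\frac{\omega_0^2+\kappa^2}{4\nu\,\omega_0\omega_z}.
\end{equation}
This variance does not decrease with $N$. The number $\theta$ is also the relaxation exponent.

\begin{theorem}\label{thm}
Assume \eqref{eq:pj}, and define
\begin{equation}
\Phi(s)=\sqrt{\frac\theta\pi}\;\Gamma(\theta)
\left(\frac{\pi}{s\sqrt{8\ln s}}\right)^{\theta}
\exp\Bigl(\theta r_0\sqrt{\ln s}-\frac{\theta r_0^2}{4}\Bigr).
\end{equation}
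As $N\to\infty$ and $s=t/t_N\to\infty$ in any manner with $t\le t_{\max}$, and uniformly in
$t_N\le t_w\le t_{\max}$,
\begin{align}
\mathcal C(t;t_w)&=(1+o(1))\,n_N\,\Phi(s),\label{eq:main}\\
\langle a(t)\rangle&=(1+o(1))\,\sgn(x_0)\,\alpha_N\,(4\ln s)^{-1/4}\,\Phi(s)\qquad(x_0\neq0).
\label{eq:field}
\end{align}
The photon number satisfies, for all $t_N\le t\le t'\le t_{\max}$,
\begin{equation}\label{eq:photon}
|n(t')-n(t)|\le Cn_Ne^{-ct/t_N}+e^{-N^\mu}.
\end{equation}
\end{theorem}

The proof is completed in Appendix~\ref{app:average}. The exponent has a simple reading. A
sector with barrier $u=r^2/4$ has probability about $e^{-\theta u}$ and lifetime about $e^u$.
At time $s$ the signal comes from $u\approx\ln s$, and is therefore of order $s^{-\theta}$.
A detuning $r_0$ inside the critical region multiplies this by a slowly varying factor and
leaves $\theta$ unchanged.

\subsection{Algebraic and exponential dynamics}

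The algebraic law concerns odd observables. They can relax only if the field crosses the
barrier, whereas the photon number is the same in both wells.

Reference \cite{LP} predicts a $1/t$ tail of the occupation for $j=N/2$, at a coupling within
$O(N^{-1/2})$ of $g_{c,0}$. This whole range of couplings is covered by \eqref{eq:even}, and
that bound leaves no room for such a tail at $t\le t_{\max}$. In this window the tail is
therefore a feature of the SCHF approximation. By \eqref{eq:odd} a single sector has no
algebraic tail in the field either. The distribution of $j$ is essential.

The value $\theta=1$ separates two regimes. Since $\Phi$ is $s^{-\theta}$ times a slowly
varying function, and $|\mathcal C|\le Cn_N$, Eq.~\eqref{eq:main} gives
\begin{equation}
\int_0^t\mathcal C(t'';t_w)\,dt''=(1+o(1))\,\frac{n_N\,t\,\Phi(s)}{1-\theta}\qquad(\theta<1).
\end{equation}
For $\theta>1$ the integral stays of order $n_Nt_N$. Growth as $t^{1-\theta}$ is the
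time-domain form of $1/f^{1-\theta}$ noise, familiar from distributions of activation
energies \cite{DH}.

\subsection{Absence of ageing}

The right-hand side of \eqref{eq:main} does not contain $t_w$. This remains true for
$t_w=t_N$ and $t$ as large as $t_{\max}$, so the ratio $t/t_w$ never enters the leading
behavior. The reason is that the sectors carrying the tail fall into their wells within the
time $t_N$, and only the sign of the field is slow. The combination proposed in
Ref.~\cite{LP}, algebraic relaxation at finite $N$ without ageing, is thus realized in the
exact dynamics, although for a different observable and with a different exponent.

\section{Predictions for the experiment}

Equation \eqref{eq:main} is the first-order coherence of the cavity output, averaged over
runs. For the two preparations above,
\begin{equation}
\theta_{\rm Poisson}=\frac{\omega_0^2+\kappa^2}{2\omega_0\omega_z},\qquad
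\theta_{\rm thermal}=\frac{\omega_0^2+\kappa^2}{4\omega_0\omega_z}\,\sinh\frac{\omega_z}{T_0}.
\end{equation}
Since $\theta\ge\kappa/(2\nu\omega_z)$, a slow tail requires a narrow cavity line or large
number fluctuations. The recoil-resolving cavity of Ref.~\cite{Klinder} is of the first kind.
For the parameters $\omega_0=2$, $\omega_z=2.1$ used in Ref.~\cite{LP}, Poissonian loading
gives $\theta\approx0.95,\ 0.60,\ 0.48$ at $\kappa=2,\ 1,\ 0.2$. Sorting the runs by atom
number should remove the tail, which is a direct test of the mechanism.

These predictions are asymptotic, and the corrections may decay only logarithmically in $s$.
They also require $j$ to be conserved during a run. Atom loss and single-atom decoherence are
not included.

\section{Conclusions}

We have proved that a critical quench of the open Dicke model leads to algebraic relaxation
without ageing when the spin length has its ordinary statistical fluctuations. The exponent
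\eqref{eq:theta} and the amplitude follow from the master equation, and the law persists to
times larger than every power of $N$. The restriction $\mu<1/6$ comes from our error
estimates and is probably not optimal. We make no claim beyond $t_{\max}$.

\appendix

\section{Phase-space formulation}\label{app:phase}

In Appendices \ref{app:phase}--\ref{app:sector} we fix a sector with $|r|\le\sqrt M$, so that
$|\Delta_j|,\,|j/J-1|\le CN^{-1/2}M^{1/2}$. We write $\mathcal T_t=e^{t\mathcal L^\dagger}$,
and all times are $O(t_{\max})$. The letter $\Lambda$ stands for any positive quantity bounded
by $e^{o(M)}$, uniformly in the sector, the times, and the observables and states considered.
Examples are powers of $N$, $t_{\max}$ and $e^{C\sqrt M\ln N}$. We will often use
$M=o(N^{1/6})$.

We compute with states and observables whose matrix-valued Weyl symbols are Schwartz
functions, and extend bounds by density. The evolution preserves this class. Indeed, for
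$\omega_z=0$ each matrix element in the $S_x$ basis has a Gaussian evolution. The $\omega_z$
term is a bounded matrix on the spin indices, so its Dyson series converges in every Schwartz
norm.

Put $a=(\hat q+i\hat p)/\sqrt2$ and
$(\hat x,\hat y,\hat z)=(S_x/\sqrt j,\,-S_y/\sqrt j,\,-S_z/j)$. Then
$[\hat x,\hat y]=i\hat z$, and the coupling is $2g_j\hat x\hat q$. For coherent states
$|Z\rangle=|\alpha,\mathbf n\rangle$ let
\[
\Op(f)=\int f(Z)\,|Z\rangle\langle Z|\,dZ,\qquad \Op(1)=1 .
\]
If $f\ge0$ then $\Op(f)\ge0$. We write $\langle f\rangle=\Tr\rho\Op(f)$ for the Husimi
average. Besides their adjoints and rotational covariance, we need the rules
\begin{equation}\label{eq:rules}
\begin{gathered}
a\Op(f)=\Op(\alpha f),\qquad \Op(f)\,a=\Op(\alpha f-\partial_{\bar\alpha}f),\\
\tfrac12\{S_x,\Op(f)\}=\Op\bigl((j+1)n_xf-\tfrac12\nabla n_x\cdot\nabla f\bigr).
\end{gathered}
\end{equation}
The last follows by partial integration from
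$\frac12\{S_x,|\mathbf n\rangle\langle\mathbf n|\}
=(jn_x+\frac12\nabla n_x\cdot\nabla)|\mathbf n\rangle\langle\mathbf n|$, which is checked for
spin $1/2$ and summed over $2j$ factors.

On the southern hemisphere we use the coordinates $\mathbf v=(q,p,x,y)$, with
$\alpha=(q+ip)/\sqrt2$, $x=\sqrt j\,n_x$, $y=-\sqrt j\,n_y$, and we put
$z=-n_z=\sqrt{1-(x^2+y^2)/j}$. The rules give exactly
$\mathcal L^\dagger\Op(f)=\Op(\mathcal Kf)$, where
\begin{equation}\label{eq:K}
\begin{gathered}
\mathcal K=\mathbf b\cdot\nabla+\kappa(\partial_q^2+\partial_p^2)
+g_j\Bigl[z\,\partial_q\partial_y+\Bigl(1-\frac{x^2}{j}\Bigr)\partial_x\partial_p
-\frac{xy}{j}\,\partial_y\partial_p\Bigr],\\
\mathbf b=\bigl(\omega_0p-\kappa q,\ -\omega_0q-\kappa p-2g_j(1+1/j)x,\ \omega_zy,\
-\omega_zx-2g_jzq\bigr).
\end{gathered}
\end{equation}
On functions of $\alpha$ alone, on either hemisphere, $\mathcal K$ is a damped oscillator
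with a force bounded by $C\sqrt N$. Hence
\begin{equation}\label{eq:moments}
\mathcal K|\alpha|^{2m}\le-c|\alpha|^{2m}+C_mN^m .
\end{equation}

Let $A\mathbf v$ be the drift obtained by setting $g_j=g_{c,0}$, $z=1$ and $1/j=0$. The
characteristic polynomial of $A$ is
$w[w^3+2\kappa w^2+(\Omega^2+\omega_z^2)w+2\kappa\omega_z^2]$. By the Routh-Hurwitz criterion
its nonzero roots have negative real part. With $k=-\omega_z/2g_{c,0}$, the right and left
null vectors are
\[
\mathbf e=(k,\,k\kappa/\omega_0,\,1,\,0),\qquad
\boldsymbol\ell=\frac{\Omega^2}{2\kappa\omega_z}(k\kappa/\omega_0,\,k,\,0,\,1),\qquad
\boldsymbol\ell\cdot\mathbf e=1 .
\]
Define the slow and fast variables by $X=\boldsymbol\ell\cdot\mathbf v/L$ and
$\mathbf f=\mathbf v-LX\mathbf e$.

Consider a region $|\mathbf f|\le C\sqrt M$, $|X|\le CM^{1/4}$. There
\begin{equation}\label{eq:eta}
|\mathbf b-A\mathbf v|\le C\eta,\qquad \eta:=N^{-1/4}M^{3/4},\qquad
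\frac{\alpha}{\alpha_N}=X+o(1),\qquad \frac{|\alpha|^2}{n_N}=X^2+o(1).
\end{equation}
The slow drift is exactly
\[
\boldsymbol\ell\cdot\mathbf b=\frac{\Omega^2}{2\kappa}
\Bigl[\Bigl(\frac{g_j(1+1/j)}{g_{c,0}}-1\Bigr)x+\Bigl(\frac{g_jz}{g_{c,0}}-1\Bigr)\frac qk\Bigr].
\]
Both $x$ and $q/k$ equal $LX+O(\sqrt M)$, and $z=1-L^2X^2/2J+O(N^{-3/4}M^{3/4})$. The bracket
is therefore $\Delta_jLX-L^3X^3/2J+O(N^{-1/2}M)$. The second-order part of \eqref{eq:K},
contracted with $\boldsymbol\ell$, is
$\Omega^4/(8\kappa\omega_0\omega_z)+O(N^{-1/2}M^{1/2})$. Using \eqref{eq:scales} and
$\mathcal SL^2=2J$, we obtain for every function $F$ of $X$
\begin{equation}\label{eq:normal}
t_N\mathcal KF=(1+e_2)F''+(-V'+e_1)F',\qquad
|e_1|\le CN^{-1/4}M,\quad|e_2|\le CN^{-1/2}M^{1/2}.
\end{equation}

\section{Confinement}\label{app:conf}

On the stable subspace of $A$ choose a positive quadratic form $P$ whose derivative along the
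linear flow is $-|\mathbf f|^2$. For a small constant $\lambda\le1/100$ set
\[
U_1=\lambda P(\mathbf f),\qquad U_2=\lambda X^4,\qquad U=\ln(e^{U_1}+e^{U_2}),
\]
with $U=\infty$ on the northern hemisphere. Let $\mathcal B=\{U\le M\}$. Equations
\eqref{eq:eta} and \eqref{eq:normal} hold on $\{U\le2M\}$.

Let $W=\Theta(U)$, where $\Theta(U)=(1+e^{M-U})^{-1}$ for $U\le2M-1$ and $\Theta=1$ for
$U\ge2M$. In between we interpolate smoothly and monotonically, with derivatives $O(e^{-M})$.
Define the weight
\[
\delta=e^{-M/5},\qquad \mathcal N=W/\delta+\delta(1+|\alpha|^4),\qquad \mathsf N=\Op(\mathcal N).
\]
By a \emph{shift} we mean a cavity displacement combined with a spin rotation. Its size is the
displacement plus $\sqrt j$ times the angle. Distances in phase space are measured likewise.

\begin{lemma}\label{lem:weight}
(a) $\mathcal KW\le\delta^2$, and $1+|\alpha|^2\le C\mathcal N$ outside $\mathcal B$.

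(b) The operators $\mathcal T_t\mathsf N$, $\hat x\mathsf N\hat x$, $\hat y\mathsf N\hat y$,
and the conjugates of $\mathsf N$ by shifts of size $O(\ln N)$, are at most $\Lambda\mathsf N$.

(c) Suppose the Husimi density of $\rho$ is at most $Ce^{-c\,{\rm dist}(\cdot,Z)^2}$, where
$U(Z)\le M/4$. Then $\langle W\rangle_t\le\Lambda\delta^2$,
$\langle|\alpha|^{2m}\rangle_t\le N^{C_m}$ and $\Tr\mathsf N\rho(t)\le\Lambda\delta$.
\end{lemma}

\begin{proof}
(a) For $U\le2M-1$ we have $|\Theta''|\le\Theta'\le e^{U-M}$. The second-order coefficients of
$\mathcal K$ are bounded, so the chain rule and convexity give
\[
\mathcal KW\le\Theta'(U)\sum_{i=1,2}e^{U_i-U}\bigl(\mathcal KU_i+C|\nabla U_i|^2\bigr).
\]
By \eqref{eq:eta}, the first bracket is at most
$\lambda[-(1-C\lambda)|\mathbf f|^2+C\eta|\mathbf f|+C]$. By \eqref{eq:normal}, $t_N$ times
the second is at most $\lambda[-(4-C\lambda)X^6+4rX^4+C(X^2+|X|^3)]$. For small $\lambda$,
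each bracket is negative when the corresponding $U_i\ge M/2$; note that $U_2\ge M/2$ implies
$X^2\ge7|r|$. Otherwise it contributes at most $\Lambda e^{-M/2}$. The interpolation region
contributes at most $\Lambda e^{-M}$. This proves the first claim. The second follows from
$W\ge1/2$ outside $\mathcal B$.

(b) By (a) and \eqref{eq:moments}, $\mathcal K\mathcal N\le CN^2\delta$. Since
$\mathcal N\ge\delta$, we get $\mathcal T_t\mathsf N\le(1+CN^2t)\mathsf N$. Multiplication by
$\hat x$ or $\hat y$ acts on symbols by first-order differential operators, and the first two
derivatives of $\mathcal N$ are bounded by $\Lambda\mathcal N$. This bounds
$\hat x\mathsf N\hat x$ and $\hat y\mathsf N\hat y$. Finally, $W$ is comparable to
$\min(1,e^{U-M})$, and on $\mathcal B$ a shift of size $O(\ln N)$ changes $U$ by
$O(\sqrt M\ln N)$.

(c) Choose a constant $K$ such that the Husimi mass beyond distance $\sqrt{KM}$ from $Z$ is at
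most $e^{-M}$. If $\lambda$ is small enough, then $U\le M/2$ within that distance. Thus
$\langle W\rangle_0\le2e^{-M/2}$. Now use (a) and \eqref{eq:moments}.
\end{proof}

Part (c) applies to coherent states and to our initial states. For the latter, the Husimi
density before the seed is proportional to
$e^{-|\alpha|^2}[1-(1-e^{-\omega_z/T_0})\sin^2(\vartheta/2)]^{2j}$, where $\vartheta$ is the
angle from the south pole. The seed moves its center to a point with $X=x_0+o(1)$ and
$\mathbf f=o(1)$.

For self-adjoint $E$ we write
\[
E\prec\epsilon\qquad\text{if}\qquad\pm E\le\epsilon+\Lambda\mathsf N .
\]
By Lemma~\ref{lem:weight}, this relation is preserved by $\mathcal T_t$ and by shifts of size
$O(\ln N)$. It holds for $E=\Op(f)$ whenever $|f|\le\epsilon$ on $\mathcal B$ and
$|f|\le\Lambda(1+|\alpha|^2)$ elsewhere. If $Y$ and $O$ are self-adjoint, $\|O\|\le1$ and
$\epsilon\ge1/N$, then
\begin{equation}\label{eq:comm}
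Y^2\prec\epsilon^2\quad\Longrightarrow\quad i[Y,O]\prec2\epsilon,
\end{equation}
because $|\langle[Y,O]\rangle|\le2\langle Y^2\rangle^{1/2}\le\epsilon+\langle Y^2\rangle/\epsilon$.

Call $\sigma$ \emph{admissible} if it is a combination, with bounded coefficients, of a
bounded number of positive operators $\sigma_i$ with $\Tr\sigma_i\le\Lambda$ and
$\Tr\mathsf N\sigma_i\le\Lambda\delta^{3/4}$. Evolution, adjoints and parity preserve this
property. The states $\rho(t)$ are admissible. So is
\[
a\rho(t)=\tfrac14\sum_{m=0}^3i^m(a+i^m)\rho(t)(a+i^m)^\dagger .
\]
Indeed, \eqref{eq:rules} gives
$\Tr\mathsf Na\rho a^\dagger\le\Lambda\langle(1+|\alpha|^2)\mathcal N\rangle$. This is at most
$\Lambda\delta^{7/8}$, because H\"older's inequality and Lemma~\ref{lem:weight}(c) give
$\langle(1+|\alpha|^2)W\rangle\le\Lambda\langle W\rangle^{15/16}$.

For admissible $\sigma$,
\begin{equation}\label{eq:pair}
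E\prec\epsilon,\ \ \|E\|\le\Lambda\quad\Longrightarrow\quad
|\Tr E\sigma|\le\epsilon\|\sigma\|_1+e^{-cM}.
\end{equation}
To see this, let $\Pi$ project on $\mathsf N\le\delta^{1/2}$. Then
$\|\Pi E\Pi\|\le\epsilon+\Lambda\delta^{1/2}$. Also $\Tr(1-\Pi)\sigma_i\le\Lambda\delta^{1/4}$,
so $\|\sigma-\Pi\sigma\Pi\|_1\le\Lambda\delta^{1/8}$ by the Cauchy-Schwarz inequality. For
unbounded symbols we will use that $|f|\le\Lambda\mathcal N$ implies
$|\Tr\Op(f)\sigma|\le e^{-cM}$.

\section{The classical diffusion}\label{app:classical}

Let $\mathcal A=\partial_x^2-V'\partial_x$ and $P_s=e^{s\mathcal A}$ be the generator and
semigroup of \eqref{eq:sde}, and let $\mathfrak p=e^{-V}dx/\mathcal Z$ be its invariant
probability. Norms of functions are supremum norms. For $r>0$ define
\[
h(x)=\frac1{\mathcal I}\int_0^xe^{V}\quad(|x|\le\sqrt r),\qquad
h(x)=\sgn x\quad(|x|>\sqrt r),\qquad \mathcal I=\int_0^{\sqrt r}e^V .
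\]
Laplace's method gives $\mathcal I\simeq\sqrt{\pi/2r}$ and
$\mathcal Z\simeq2\sqrt{\pi/r}\,e^{r^2/4}$ as $r\to\infty$. Thus
$\mathfrak p(h'^2)=2/(\mathcal Z\mathcal I)=(1+o(1))\gamma$. Since $V\le-rx^2/4$ on
$[0,\sqrt r]$, we also have $1-|h(x)|\le Ce^{-rx^2/4}$ for large $r$.

\begin{lemma}\label{lem:classical}
(a) $P_1x^2\le C\varrho^2$ and $\|(P_sF)'\|\le C(s^{-1/2}+\varrho)\|F\|$.

(b) For $r\le r_1$, $\ \sup P_sF-\inf P_sF\le C(r_1)\|F\|/s$.

(c) As $r\to\infty$, $\ P_1F=\mathfrak p(F)+\mathfrak p(Fh)\,h+o(1)$, uniformly in $x$ and in
$F$ with $|F|\le1+|x|/\varrho$.

(d) Let $r\to\infty$, $R\ge1$, $\iota\ge0$ and $\iota R\to0$. There is a $C^2$ function
$\phi$ with $0\le\phi'\le C\varrho$ and $\phi=h+o(1)$, such that
$\mathcal A\phi+\iota\phi'=-\gamma(\phi+o(1))$ on $[-R,R]$.
\end{lemma}

\begin{proof}
(a) The second moment satisfies $\dot m\le2+2rm-2m^2$, which gives the first bound for every
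starting point. The second is the reverse Poincar\'e inequality
\cite[Theorem 4.7.2]{BGL}: if $V''\ge-K$ with $K>0$, then
$P_s(F^2)-(P_sF)^2\ge K^{-1}(1-e^{-2Ks})|(P_sF)'|^2$. Take $K=\varrho^2$.

(b) Drive two solutions with opposite noises until they meet \cite{LR}. Half their distance,
$D$, has noise $\sqrt2\,dB_s$ and drift at most $r_1D-D^3$. The mean meeting time is therefore
at most $\int_0^\infty dx\,e^{V(x)}\int_x^\infty e^{-V}$, evaluated at $r=r_1$. This is finite,
and Markov's inequality gives the claim.

For (c) and (d), put $I(x)=e^{V(x)}\int_0^{|x|}e^{-V}$ for $|x|\le\sqrt r$, and
$I(x)=e^{V(x)}\int_{|x|}^\infty e^{-V}$ otherwise. For $0<y<x<\sqrt r$,
\[
V(y)-V(x)\ge\tfrac14\sqrt r\,(x-y)(x+y)(2\sqrt r-x-y)
\ge\tfrac14\max\bigl\{r(x-y)^2,\ \tfrac12|V'(x)|(x-y)\bigr\}.
\]
For $y>x>\sqrt r$ we have $V(y)-V(x)\ge V'(x)(y-x)+r(y-x)^2$. Hence
$I\le C\min(r^{-1/2},1/|V'|)$ and $\int I=O(r^{-1}\ln r)$.

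(c) First let $\|F\|\le1$ and $s\in[1/2,1]$. The spectral theorem gives
$\mathfrak p(|(P_sF)'|^2)\le1$ and $\mathfrak p(|P_sh-h|^2)\le\mathfrak p(h'^2)=o(1)$. On the
two intervals $\pm\sqrt r+[-K,K]r^{-1/2}$ the density of $\mathfrak p$ is at least
$c_K\sqrt r$. So $P_sF$ varies by at most $C_Kr^{-1/2}$ on each. They have equal masses, whose
sum is close to one for large $K$, and $h\to\pm1$ on them. Since
$\mathfrak p(P_sF)=\mathfrak p(F)$ and $\mathfrak p(hP_sF)=\mathfrak p(FP_sh)$, it follows that
\[
P_sF(\pm\sqrt r)=\mathfrak p(F)\pm\mathfrak p(Fh)+o(1).
\]
From any $x$, the mean time to reach $\{\pm\sqrt r\}$ is at most $\int I=o(1)$, and $+\sqrt r$
is reached first with probability $(1+h(x))/2$. The strong Markov property proves (c) for
bounded $F$. In particular, $|X|>2\sqrt r$ has probability $o(1)$ at time one. Part (a) and
the Cauchy-Schwarz inequality then cover $|F|\le1+|x|/\varrho$.

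(d) Choose a smooth $\beta$ with $\beta(x)=x$ on $[-R,R]$ and $|\beta|\le2R$. Put
$\tilde V=V-\iota\beta$, so that $e^{-\tilde V}=(1+o(1))e^{-V}$. The mean $\bar h$ of $h$ under
$e^{-\tilde V}$ is $o(1)$. Define
\[
\phi(0)=0,\qquad \phi'(x)=\gamma\,e^{\tilde V(x)}\int_x^\infty(h-\bar h)\,e^{-\tilde V}.
\]
Then $\phi'\ge0$ because $h$ is nondecreasing, and
$\phi''-\tilde V'\phi'=-\gamma(h-\bar h)$. For $|x|\le\sqrt r$ write
$\int_x^\infty=\int_0^\infty-\int_0^x$, where the first integral is $(1+o(1))\mathcal Z/2$. For
$x<-\sqrt r$ use $\int_x^\infty=-\int_{-\infty}^x$. In all regions
$\phi'=(1+o(1))h'+O(\gamma I)$. This bounds $\phi'$ and, on integration, gives $\phi=h+o(1)$.
\end{proof}

\section{Quantum dynamics of the soft mode}\label{app:soft}

Let $\chi$ be a smooth cutoff in $U$, equal to one on $\mathcal B$ and zero for $U\ge2M$. Put
$\mathsf Q(F)=\Op(\chi F(X))$. Note that $\mathsf Q(1)-1\prec0$.

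\begin{lemma}\label{lem:soft}
(a) Fix $s>0$. If $F$ is smooth and constant near $\pm\infty$, with
$\|F\|,\|\mathcal AF\|\le\Lambda$, then
\[
\mathcal T_{st_N}\mathsf Q(F)-\mathsf Q(P_sF)\prec
C_s\bigl(N^{-1/4}M\varrho\,\|F\|+N^{-1/2}M^{1/2}\|\mathcal AF\|\bigr).
\]
(b) As $N,r\to\infty$, uniformly in $0\le st_N\le t_{\max}$,
\[
\mathcal T_{st_N}\mathsf Q(h)-e^{-\gamma s}\,\mathsf Q(h)\prec o(1).
\]
\end{lemma}

\begin{proof}
(a) Put $F_u=P_uF$. By Duhamel's formula the difference equals
\[
\int_0^s\mathcal T_{(s-u)t_N}\Op\bigl(t_N\mathcal K(\chi F_u)-\chi\mathcal AF_u\bigr)\,du .
\]
On $\mathcal B$ the symbol is $e_1F_u'+e_2F_u''=(e_1+e_2V')F_u'+e_2\mathcal AF_u$. There
$|e_1+e_2V'|\le CN^{-1/4}M$. Use Lemma~\ref{lem:classical}(a) and
$\|\mathcal AF_u\|\le\|\mathcal AF\|$. Outside $\mathcal B$ the same bounds show that the symbol
is at most $\Lambda(1+u^{-1/2})$ in modulus.

(b) On $\mathcal B$ we have $(-V'+e_1)/(1+e_2)\le-V'+\iota$, with $\iota=CN^{-1/4}M$. Take
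$\phi$ from Lemma~\ref{lem:classical}(d), with $R=CM^{1/4}$ covering the support of $\chi$.
Since $\phi'\ge0$, Eq.~\eqref{eq:normal} gives on $\mathcal B$
\[
t_N\mathcal K\phi\le(1+e_2)(\mathcal A\phi+\iota\phi')=-\gamma\phi+o(\gamma).
\]
The error is small \emph{relative to} $\gamma$, however small $\gamma$ is. Globally,
$t_N\mathcal K(\chi\phi)\le-\gamma\chi\phi+o(\gamma)+\Lambda\mathcal N$. Integrating in time,
\[
\mathcal T_{st_N}\mathsf Q(\phi)\le e^{-\gamma s}\mathsf Q(\phi)+o(1)+\Lambda\mathsf N .
\]
Replacing $\phi$ by $h$ costs $o(1)$ in norm. Parity reverses the sign of $\mathsf Q(h)$ and
fixes $\mathsf N$, which gives the opposite inequality.
\end{proof}

\section{Loss of memory}\label{app:memory}

Put $\tau_0=\eta^{-2/3}\ll t_N$ and $\zeta=\eta^{1/3}=N^{-1/12}M^{1/4}$.

\begin{lemma}\label{lem:memory}
Let $O$ be self-adjoint, even or odd, with $\|O\|\le1$. There is a smooth $F$ of the same
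parity, constant near $\pm\infty$, such that
\[
\|F\|\le1,\qquad N^{-1/2}M^{1/2}\|\mathcal AF\|=o(1),\qquad
\mathcal T_{\tau_0}O-\mathsf Q(F)\prec o(1).
\]
The errors are uniform in $O$.
\end{lemma}

\begin{proof}
Write $O_t=\mathcal T_tO$.

\emph{Step 1: commutators.} We adapt the control argument used for gradient bounds of
classical diffusions \cite{Bismut,HM}. For $\xi\in\mathbb R^4$ let
$G_\xi=\xi_q\hat p-\xi_p\hat q+\xi_x\hat y-\xi_y\hat x$. We claim that
\begin{equation}\label{eq:grad}
i[G_\xi,O_{\tau_0}]\prec C\bigl(\zeta\,|\boldsymbol\ell\cdot\xi|+\eta\,|\xi|\bigr).
\end{equation}
Let $\dot\xi=A\xi+\mathbf c(t)$, with a control $\mathbf c$ in the $(q,p)$ plane. If
$G^{\rm cav}$ is the cavity part of $G=G_\xi$, direct commutation gives
$\mathcal L^\dagger[G,O]-[G,\mathcal L^\dagger O]=[\,i[H,G]+\kappa G^{\rm cav},O]$. Hence, for
any state,
\begin{gather*}
\frac d{dt}\Tr\rho(t)\,i[G_{\xi(t)},O_{\tau_0-t}]
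=\Tr\rho(t)\,i[G_{\mathbf c}+Y_\xi,O_{\tau_0-t}],\\
Y_\xi=2g_j\xi_x\hat q(1-\hat z)-2(g_j-g_{c,0})(\xi_x\hat q+\xi_q\hat x).
\end{gather*}

To bound $Y_\xi$, put $\hat m=S_z+j=j(1-\hat z)$. The operator $\Op([(1+n_z)/2]^l)$ equals
$\prod_{i=1}^l(\hat m+i)/(2j+1+i)$, so $\hat m^l\le C_l\Op([j(1+n_z)]^l)$. Also
$\hat q^2\le\Op(q^2)$ and $\hat x^2\le1+2\hat m$. On $\mathcal B$, both $q^2$ and $j(1+n_z)$ are
at most $C\sqrt{NM}$. Each term of $Y_\xi$ therefore has square $\prec C\eta^2|\xi|^2$. By
\eqref{eq:comm}, applied to unit vectors $\xi$, $\ i[Y_\xi,O_{\tau_0-t}]\prec C\eta|\xi|$.

The control term is bounded by the dissipation. The identity
$\mathcal L^\dagger(O^2)-\{O,\mathcal L^\dagger O\}=2\kappa[O,a]^\dagger[O,a]$ implies
\[
2\kappa\int_0^{\tau_0}\bigl|\Tr\rho(t)[O_{\tau_0-t},a]\bigr|^2dt\le\Tr\rho(\tau_0)O^2\le1 .
\]
Consequently, if $\xi(\tau_0)=0$,
\[
i[G_{\xi(0)},O_{\tau_0}]\prec
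C\Bigl(\int_0^{\tau_0}|\mathbf c|^2\Bigr)^{1/2}+C\eta\int_0^{\tau_0}|\xi| .
\]

The cavity plane and its images under $A$ and $A^2$ span $\mathbb R^4$. By Kalman's criterion,
any $\xi$ can be steered to zero in unit time with a control of size $C|\xi|$. We do this in
the last unit of time. Before that we proceed as follows.
\begin{itemize}
\item If $\xi(0)$ is a unit vector with $\boldsymbol\ell\cdot\xi(0)=0$, take $\mathbf c=0$.
Then $\xi$ decays exponentially, and the bound is $C(e^{-c\tau_0}+\eta)\le C\eta$.
\item If $\xi(0)=\mathbf e$, take $\mathbf c$ constant with
$\boldsymbol\ell\cdot\mathbf c=-1/(\tau_0-1)$. Then $|\xi|\le C$ throughout and
$|\xi(\tau_0-1)|\le C/\tau_0$. The bound is $C(\tau_0^{-1/2}+\eta\tau_0)\le C\zeta$.
\end{itemize}
Linearity gives \eqref{eq:grad}.

We also need rotations about the $z$ axis. The Casimir relation reads
$\hat m=(\hat x^2+\hat y^2-1)/2+\hat m^2/2j$. Put $b=\hat x/\sqrt j$, which has norm one, and
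$K=i[\hat x,O_{\tau_0}]\prec C\zeta$. Then
\[
i[\hat x^2,O_{\tau_0}]/\sqrt j=\{b,K\}
=\tfrac12\bigl[(1+b)K(1+b)-(1-b)K(1-b)\bigr]\prec C\zeta
\]
by Lemma~\ref{lem:weight}(b). The same holds for $\hat y$. The remaining term is covered by
\eqref{eq:comm}, since $\hat m^4/j^3\prec CM^2/N\le\zeta^2$. Thus
\begin{equation}\label{eq:gradz}
i[S_z,O_{\tau_0}]/\sqrt j\prec C\zeta .
\end{equation}

\emph{Step 2: passage to a symbol.} Let $B(Z)=\langle Z|O_{\tau_0}|Z\rangle$, so that
$|B|\le1$. Then
\begin{equation}\label{eq:twirl}
\Op(B)=\mathbb E\,[\,\mathcal UO_{\tau_0}\mathcal U^\dagger],
\end{equation}
where $\mathcal U$ is a random shift. Its displacement $\alpha'$ has density
$e^{-|\alpha'|^2}/\pi$. Its independent rotation, of angle $\varphi\in[0,\pi]$, has density
proportional to $\cos^{4j}(\varphi/2)$ with respect to Haar measure.

To verify \eqref{eq:twirl}, view both sides as linear maps applied to $O_{\tau_0}$. On the
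cavity, both multiply $e^{wa^\dagger-\bar wa}$ by $e^{-|w|^2}$. On the spin, both commute with
rotations and so multiply tensors of rank $l$ by a number. On the left this is Berezin's
eigenvalue \cite{Berezin}
\[
\frac{(2j)!\,(2j+1)!}{(2j-l)!\,(2j+l+1)!}.
\]
On the right it is $m_l/[(2l+1)m_0]$, where
\[
m_l=\frac{(4j)!\,(2l+1)}{(2j-l)!\,(2j+l+1)!}
\]
is the multiplicity of spin $l$ among $4j$ spins $1/2$. This is because
$(2\cos(\varphi/2))^{4j}$ is the character of their product. The two numbers agree.

The size of $\mathcal U$ has bounded second moment. For sizes at most $\ln N$, write
$\mathcal U=e^{iG}$ and integrate \eqref{eq:grad} and \eqref{eq:gradz} along $e^{iuG}$,
$0\le u\le1$. Larger sizes have probability $o(1)$. Hence $O_{\tau_0}-\Op(B)\prec o(1)$.

\emph{Step 3: removal of the fast variables.} The proof of \eqref{eq:grad} also works, with
the same $\tau_0$, for the weight built from $8M$ instead of $M$. By
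Lemma~\ref{lem:weight}(c), that weight has exponentially small mean in every coherent state
with $U(Z)\le2M$. The coherent-state mean of $i[G_\xi,O_{\tau_0}]$ is
$(\xi_q\partial_q+\xi_p\partial_p+z\xi_x\partial_x+z\xi_y\partial_y)B$, and $1-z=O(\eta)$.
Therefore
\[
|\xi\cdot\nabla B|\le C\bigl(\zeta|\boldsymbol\ell\cdot\xi|+\eta|\xi|\bigr)
\qquad\text{on }\{U\le2M\}.
\]
Put $F_0(X)=B(LX\mathbf e)$ for $\lambda X^4\le M$, and continue it by constants. On
$\mathcal B$ we have $B-F_0(X)=O(\eta\sqrt M)=o(1)$. The Lipschitz constant of $F_0$ is at most
$CL\zeta$. Let $F$ be its convolution with an even mollifier of width $M^{1/4}/L$. Then
\[
\|F-F_0\|\le C\zeta M^{1/4},\qquad \|\mathcal AF\|\le CL^2\zeta M^{-1/4}.
\]
Both $\|F-F_0\|$ and $N^{-1/2}M^{1/2}\|\mathcal AF\|$ are thus $O(N^{-1/12}M^{1/2})=o(1)$. In
particular $\Op(B)-\mathsf Q(F)\prec o(1)$.
\end{proof}

\section{Relaxation in one sector}\label{app:sector}

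\begin{lemma}\label{lem:mix}
For admissible $\sigma$ and $t=st_N\le t_{\max}$,
\[
\|e^{t\mathcal L}\sigma\|_1\le e^{-cM}+C\|\sigma\|_1\times
\begin{cases}e^{-c\gamma_*s},&\sigma\text{ odd},\\
e^{-cs},&\sigma\text{ even and traceless}.\end{cases}
\]
\end{lemma}

\begin{proof}
We may take $\sigma$ self-adjoint. The trace norm is then computed on self-adjoint $O$ of the
same parity with $\|O\|\le1$. Lemmas \ref{lem:memory} and \ref{lem:soft}(a) give, for each
fixed $s_1$,
\[
\mathcal T_{\tau_0+s_1t_N}O-\mathsf Q(P_{s_1}F)\prec o(1).
\]
Choose $r_1\ge2$ so that the errors in Lemmas \ref{lem:classical}(c) and \ref{lem:soft}(b) are
below $1/16$ for $r>r_1$ and large $N$.

For $r\le r_1$, Lemma~\ref{lem:classical}(b) provides an $s_1$ for which $P_{s_1}F$ is within
$1/4$ of a constant. For $r>r_1$, take $s_1=1$. Then
\[
\mathcal T_{\tau_0+t_N}O-\mathfrak p(F)-\mathfrak p(Fh)\,\mathsf Q(h)\prec1/8 .
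\]
If $O$ is even, $\mathfrak p(Fh)=0$. If $O$ is odd, evolve for a further time $2t_N/\gamma$
and apply Lemma~\ref{lem:soft}(b); note that $1/8+1/16+e^{-2}<1/2$.

In every case $\mathcal T_\tau O-\text{const}\prec1/2$, with $\tau\le Ct_N/\gamma_*$ for odd
$O$ and $\tau\le Ct_N$ for even $O$. (If $\tau>t_{\max}$, the lemma already follows from
$\|e^{t\mathcal L}\sigma\|_1\le\|\sigma\|_1$.) Since $\sigma$ is traceless, \eqref{eq:pair}
yields
\[
\|e^{(t+\tau)\mathcal L}\sigma\|_1\le\tfrac12\|e^{t\mathcal L}\sigma\|_1+e^{-cM}.
\]
Iterating this inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $F$ be one of $X$, $X^2$ and $(1+X^2)^{1/2}$. Flatten it outside the support of $\chi$,
keeping its parity and not increasing its modulus, so that $\|F\|\le C\sqrt M$ and
$\|\mathcal AF\|\le CM$. Since $N^{-1/4}M^{3/2}\to0$, Lemma~\ref{lem:soft}(a) gives
\begin{equation}\label{eq:onestep}
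\mathcal T_{t_N}\mathsf Q(F)-\mathsf Q(P_1F)\prec o(\varrho).
\end{equation}

\emph{Photon number.} We have $a^\dagger a=\Op(|\alpha|^2-1)$. Equations \eqref{eq:eta},
\eqref{eq:pair}, \eqref{eq:onestep} and Lemma~\ref{lem:classical}(a) show that, for admissible
$\sigma$ and $t\ge t_N$,
\[
|\Tr a^\dagger a\,e^{t\mathcal L}\sigma|
\le Cn_N\varrho^2\,\|e^{(t-t_N)\mathcal L}\sigma\|_1+e^{-cM}.
\]
Taking $\sigma=\rho(0)$ gives $n_j(t)\le Cn_N\varrho^2$. Taking the even part of
$\rho(t'-t)-\rho(0)$ and using Lemma~\ref{lem:mix} gives \eqref{eq:even}.

\emph{Odd observables.} Let $\sigma$ be admissible, and let $\sigma'$ be the odd part of
$e^{(t-t_N)\mathcal L}\sigma$. In the same way, for $E=a/\alpha_N$ or
$E=a^\dagger/\bar\alpha_N$,
\[
\Tr E\,e^{t\mathcal L}\sigma=\Tr\mathsf Q(P_1X)\sigma'+o(\varrho)\|\sigma'\|_1+O(e^{-cM}).
\]
Since $|P_1X|\le C\varrho$, Lemma~\ref{lem:mix} bounds this by
$C\varrho\,e^{-c\gamma_*s}\|\sigma\|_1+e^{-cM}$. As $r\to\infty$,
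Lemma~\ref{lem:classical}(c) gives $P_1X=\sqrt r\,(h+o(1))$. By Lemma~\ref{lem:soft}(b),
\begin{equation}\label{eq:telegraph}
\Tr E\,e^{t\mathcal L}\sigma
=\sqrt r\,\bigl[e^{-\gamma s}\Tr\mathsf Q(h)\sigma+o(1)\|\sigma\|_1\bigr]+O(e^{-cM}).
\end{equation}

For the field, take $\sigma=\rho(0)$. Its Husimi distribution of $X$ concentrates at $x_0$, so
$\Tr\mathsf Q(h)\sigma\to\sgn x_0$ if $x_0\ne0$.

For the correlation, take $\sigma=a\rho(t_w)/\alpha_N$, so that
$\mathcal C_j=n_N\Tr[(a^\dagger/\bar\alpha_N)e^{t\mathcal L}\sigma]$. Here
$\|\sigma\|_1\le(n_j(t_w)/n_N)^{1/2}\le C\varrho$, which completes \eqref{eq:odd}. By
\eqref{eq:rules}, \eqref{eq:eta} and $xh(x)=(1+x^2)^{1/2}+O(1)$,
\[
\Tr\mathsf Q(h)\sigma
=\frac{\langle(\alpha-\partial_{\bar\alpha})(\chi h)\rangle_{t_w}}{\alpha_N}
=\bigl\langle\chi\,(1+X^2)^{1/2}\bigr\rangle_{t_w}+O(1)=\sqrt r\,(1+o(1)).
\]
The last step applies \eqref{eq:onestep} and Lemma~\ref{lem:classical}(c) to the final
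interval of length $t_N$ before $t_w$. Inserting these values in \eqref{eq:telegraph} proves
\eqref{eq:sharp}.
\end{proof}

\section{The average over sectors}\label{app:average}

We first check \eqref{eq:pj}. For Poissonian loading, $2j$ is Poisson distributed with mean
$N$. For thermal atoms put $\beta_0=\omega_z/T_0$ and $m_0=\tanh(\beta_0/2)$. Counting the
multiplets of spin $j$ gives
\[
p_j=\binom{N}{N/2+j}\Bigl(\frac{1+m_0}2\Bigr)^{N/2+j}\Bigl(\frac{1-m_0}2\Bigr)^{N/2-j}
\;\frac{2j+1}{N/2+j+1}\;\frac{1-e^{-\beta_0(2j+1)}}{1-e^{-\beta_0}} .
\]
The product of the last two factors is bounded, and tends to one when $j/N\to m_0/2$. Thus
$J=Nm_0/2$ and $\nu=(1-m_0^2)/2m_0=1/\sinh\beta_0$. In both cases \eqref{eq:pj} follows from
Stirling's formula, since $N^{3/5}=o(N^{2/3})$, and from Chernoff's bound.

\begin{proof}[Proof of Theorem~\ref{thm}]
We have $r_j-r_0=(1+\Delta_J)\mathcal S(j-J)/J$ and $\Delta_J=O(N^{-1/2})$. By \eqref{eq:pj},
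for $|r_j|\le\sqrt M$ the weights are $1+o(1)$ times those of a Riemann sum, of mesh
$O(N^{-1/2})$, for the density
\[
\sqrt{\theta/4\pi}\;e^{-\theta(r-r_0)^2/4}.
\]

In every sector the damping gives $n_j(t)\le C(\sqrt N+j^2/N)$, and the Schwarz inequality
gives $|\mathcal C_j|^2\le n_j(t_w)\,n_j(t_w+t)$. Hence the sectors with $|r_j|>\sqrt M$
contribute at most $e^{-cM}$ to each observable. Summing \eqref{eq:even} over the others
proves \eqref{eq:photon}.

Since $\ln s\le N^\mu=o(M)$, terms of size $e^{-cM}$ are $o(\Phi(s)/\ln s)$. So is the
contribution of $r\le2$ to $\mathcal C/n_N$, which is $O(e^{-cs}+e^{-cM})$ by \eqref{eq:odd}.
For $r>2$ introduce
\[
u=\frac{r^2}4,\qquad u_*=\ln\frac{s\sqrt{8\ln s}}{\pi},\qquad w=u-u_* .
\]
The mesh in $w$ tends to zero uniformly, and
\[
\gamma(r)s=\sqrt{\frac u{\ln s}}\;e^{-w},\qquad
\sqrt{\frac\theta{4\pi}}\,e^{-\theta(r-r_0)^2/4}\,r\,dr
=\sqrt{\frac\theta\pi}\,e^{-\theta u+\theta r_0\sqrt u-\theta r_0^2/4}\,dw .
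\]
For bounded $w$ we have $r\to\infty$, $r=o(\sqrt M)$ and $\sqrt u-\sqrt{\ln s}\to0$. By
\eqref{eq:sharp}, the summand of $\mathcal C/n_N$, divided by $\Phi(s)/\Gamma(\theta)$, then
converges uniformly to $\exp(-\theta w-e^{-w})\,dw$.

For all $w$ we have $|\sqrt u-\sqrt{u_*}|\le|w|/\sqrt{u_*}$, and $u_*\le u(1+|w|)$ because
$u\ge1$. By \eqref{eq:odd}, the same normalized summand is bounded for large $s$ by
\[
C\exp\Bigl(-\theta w+\frac{\theta|w|}2-\frac{c\,e^{-w}}{\sqrt{1+|w|}}\Bigr)\,dw .
\]
This function is integrable, and monotone for large $|w|$. The sum therefore converges to
$\int_{-\infty}^\infty\exp(-\theta w-e^{-w})\,dw=\Gamma(\theta)$, which is \eqref{eq:main}.

For the field, each summand has the extra factor $r^{-1/2}=(4u)^{-1/4}$. Its ratio to
$(4\ln s)^{-1/4}$ tends to one for bounded $w$, and is always at most $C(1+|w|)^{1/4}$. The
same argument gives \eqref{eq:field}.
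\end{proof}

\end{document}
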